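\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cI}{\mathcal I}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\one}{\mathbf 1}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\title{\bf Walks in polyhedra: counting in polylogarithmic time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix a dimension and a finite set of steps. The usual recurrence counts the
$n$-step walks confined to an orthant in time polynomial in $n$, hence
exponential in the number of digits of $n$. We show that the following tasks
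take time polynomial in the number of digits of the data and in the number of
bits of precision required:

-- approximating the number of $n$-step walks or excursions in an orthant, for
any set of steps;

-- approximating the probability of each elimination order in the gambler's
ruin problem, for any fixed number of players;

-- answering each of a sequence of position queries about an exactly uniform
excursion (here the time is an expectation).

\noindent
All three come from one algorithm, which computes the law of a centred walk
killed outside a polyhedral region. A factorization of the kernel shows that
this law is close to a piecewise polynomial, on a small mesh that does not
depend on time. No exact solution of the model is needed.
\end{abstract}

\section{Introduction}

Consider the walks with steps North, South, East, West and South-East that start
and end at $(0,0)$ and stay in the first quadrant. Let $a(n)$ be the number of
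those of length $n$. This integer has order $n$ digits, so it cannot be written
down quickly. Suppose, however, that we only want it up to a relative error
$2^{-b}$. The question and the answer then have $O(b+\log n)$ bits. Can the
answer be found in time polynomial in $b+\log n$?

The step by step recurrence uses $O(n^{D+1})$ operations for an orthant of
dimension $D$ (see~\cite[Section 3]{LMP}). One can do better when $a(n)$
satisfies a linear recurrence with polynomial coefficients, as happens for some
quadrant models~\cite{BMM}: about $\sqrt n$ arithmetic operations are then
enough~\cite{CC}. But the sequence above satisfies no such recurrence, and the
same is true for most quadrant models with small steps~\cite{BRS}. Asymptotic
estimates are known in great generality, thanks to Denisov and
Wachtel~\cite{DW}. They determine $a(n)$ up to a factor $1+o(1)$, but do not let
us choose the precision once $n$ is given.

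The same difficulty appears in probability. In the gambler's ruin problem with
three players, the fortunes perform a walk in a triangle whose side is the total
capital $N$. Diaconis and Ethier~\cite{DE} study how to compute the
probabilities of the elimination orders. They obtain arbitrary precision when
$N$ is moderate, and turn to interpolation and other approximations when $N$ is
large. A third instance is \emph{local access} to a long random walk, where one
must reveal its position at requested times without generating all of it.
Algorithms with polylogarithmic time per query are known for Dyck
paths~\cite{BRY} and for unconstrained walks on abelian Cayley graphs of small
degree~\cite{BPR}. They rely on explicit formulas, which are not available for
general walks in a quadrant.

\medskip
We answer the question above positively, for every set of steps and in every
dimension (Theorem~\ref{thm:count}). The steps may be long, have any drift, or
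lie in a hyperplane. We also solve the ruin problem in time polynomial in
$b+\log N$ for any fixed number of players (Theorem~\ref{thm:ruin}), and give
exact local access to uniform excursions in any orthant
(Theorem~\ref{thm:access}). To our knowledge, such bounds were not available for
general quadrant walks, nor for three gamblers. The common source of these
results is Theorem~\ref{thm:main}, which deals with a centred walk killed
outside a polyhedral region. The region need not be convex, and is part of the
input.

Several ingredients are classical. Polynomials of high degree on a geometrically
graded mesh are the basis of the $hp$ finite element method~\cite{GB,SS}.
Compressing an evolution operator and squaring it repeatedly is done
in~\cite{EOZ,CM}. Sums over lattice points are computed by Barvinok's
method~\cite{Bar,DHKW}, and the change of measure of Section~\ref{sec:count} is
the one used by Garbit and Raschel~\cite{GR}. What has to be supplied is a
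regularity estimate for the \emph{discrete} problem, valid at all times, near
faces of all dimensions, and without any symmetry of the steps. This is
Lemma~\ref{lem:smooth}. As in the Wiener--Hopf method, it comes from writing the
kernel as a product in which one factor commutes with the relevant projection.

\medskip
We end this introduction with some conventions and two quoted results. The
dimension, the steps, their probabilities and the directions of the facets are
\emph{fixed}. Constants and algorithms may depend on them; in particular an
algorithm may contain a finite table that depends on the model. Integers are
written in binary, except the precision $b$, which is written in unary. A
polynomial is given by the list of all its coefficients up to its degree. The
norm $\|\cdot\|$ is that of $\ell^2(\Z^d)$, or the associated operator norm. It
dominates the supremum norm. We write $\N=\{0,1,\dots\}$.

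\smallskip\noindent
{\bf Summation} (\cite{Bar} and \cite[Section 3]{DHKW}). \emph{For fixed $d$,
given a polytope of $\R^d$ defined by rational inequalities and a polynomial
with rational coefficients, the sum of this polynomial over the integer points
of the polytope can be computed in time polynomial in the size of the input and
the degree.} The substitution $y=c+qy'$ extends this to the points of a class
$c+q\Z^d$.

\smallskip\noindent
{\bf Hoeffding's inequalities} \cite{Hoe}. \emph{Let $\xi_1,\dots,\xi_T$ be
i.i.d.\ with values in $[-R,R]$, and let $z>0$. Then
$$
\PP\Big(\max_{j\le T}\ \sum_{i\le j}(\xi_i-\EE\xi_i)\ge z\Big)
\le \exp\Big(-\frac{z^2}{2TR^2}\Big).
$$
If the $\xi_i$ are instead drawn without replacement from a finite population in
$[-R,R]$, the same bound holds for the single sum with $j=T$.}

\section{Computation: the law of a killed walk}\label{sec:main}

Fix a finite set $\cS\subset\Z^d$ that spans $\R^d$, and positive algebraic
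numbers $p_s$, $s\in\cS$, with
$$
\sum_s p_s=1,\qquad \sum_s p_s\,s=0.
$$
Let $(S_t)$ be the corresponding walk, started at $0$. Fix also non-zero linear
forms $\ell_1,\dots,\ell_m$ with integer coefficients that span the dual of
$\R^d$. A \emph{box} is a set
$$
Q=\{y\in\Z^d:\ a_i\le \ell_i(y)\le a_i'\ \hbox{ for } 1\le i\le m\},
\qquad a_i,a_i'\in\Z .
$$
Boxes are finite, and a single point is a box. A \emph{piecewise polynomial of
modulus $q$} is a finite sum of functions $\varphi\,\one_{Q\cap(c+q\Z^d)}$,
where $Q$ is a box and $\varphi$ is a polynomial with rational coefficients.
Moduli will always be constants. Hence piecewise polynomials can be translated,
multiplied, and summed over a box in polynomial time.

For a finite union of boxes $\Omega$, define
$$
Pf(y)=\sum_s p_s f(y-s),\qquad Kf=\one_\Omega\, Pf .
$$
If $f$ is an initial distribution, then $K^nf$ is the distribution at time $n$
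of the walk killed outside $\Omega$. Both $P$ and $K$ have norm at most $1$, in
$\ell^2$ and in $\ell^1$.

\begin{Theorem}[The killed walk]\label{thm:main}
Fix a modulus $q$. There is a polynomial time algorithm which takes as input a
finite union of boxes $\Omega$, a piecewise polynomial $f$ of modulus $q$, an
integer $n$ in binary and a precision $b$, and returns a piecewise polynomial
$\tilde g$, of constant modulus, such that
$$
\|K^nf-\tilde g\|\le 2^{-b}.
$$
The same holds with $K^nf$ replaced by $\sum_{t\ge0}K^tf$.
\end{Theorem}

In the rest of this section we write $g_t=K^tf$. We shall find a space of
polynomial dimension that nearly contains \emph{all} the $g_t$, and then compute
inside this space.

\subsection{A factorization of the kernel}

Let $\Lambda$ be the group generated by the differences $s-s'$ of two steps. As
the walk is centred, we have $s=\sum_{s'}p_{s'}(s-s')$. Thus $\Lambda$ spans
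$\R^d$, and has finite index in $\Z^d$. We denote by $\tau_v$ the shift
$\tau_vg(y)=g(y+v)$.

Regularity in the direction $v$ will be measured by interpolation. Let $r\ge2$,
and let $L_0,\dots,L_{r-1}$ be the Lagrange polynomials for the nodes
$0,\dots,r-1$. For integers $0\le z<h$, put
$$
\cI_{v,h,z}=\sum_{j=0}^{r-1}L_j(z/h)\,\tau_v^{jh},\qquad
\cE_{v,h,z}=\tau_v^z-\cI_{v,h,z}.
$$
Then $\cE_{v,h,z}\,g(y)=0$ whenever $k\mapsto g(y+kv)$ is a polynomial of degree
less than $r$ on $\{0,\dots,rh\}$. For $\xi\in[0,1]$ and $k\in\N$ we have
$|\xi-k|\le\max(1,k)$. Consequently $|L_j(\xi)|\le\binom{r-1}{j}$, and
\begin{equation}\label{eq:lebesgue}
\sum_j|L_j(z/h)|\le 2^{r-1}.
\end{equation}
The remainder formula for interpolation (in its integral form, which holds for
complex functions) gives, for real $\psi$,
\begin{equation}\label{eq:remainder}
\Big|e^{i\psi z}-\sum_jL_j(z/h)e^{i\psi jh}\Big|
\le \frac{|\psi h|^r}{r!}\prod_{k=0}^{r-1}|z/h-k|\le|\psi h|^r .
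\end{equation}

We first treat regions that are invariant in the direction $v$. Their shape is
otherwise arbitrary.

\begin{Lemma}\label{lem:factor}
For each non-zero $v\in\Lambda$ there is a positive integer $A$ with the
following property. If $\Omega'\subset\Z^d$ satisfies $\Omega'+v=\Omega'$, and
if $T=Arh^2$, then
$$
\big\|\cE_{v,h,z}\,(\one_{\Omega'}P)^T\big\|\le 2^{-2dr}.
$$
\end{Lemma}

\begin{proof}
The operator $P$ is the Fourier multiplier
$\hat p(\theta)=\sum_sp_se^{-i\theta\cdot s}$. Let $\langle x\rangle$ be the
distance from $x$ to $2\pi\Z$. Then
$$
1-|\hat p(\theta)|^2=\sum_{s,s'}p_sp_{s'}\big(1-\cos\theta\cdot(s-s')\big)
\ge\frac2{\pi^2}\sum_{s,s'}p_sp_{s'}\langle\theta\cdot(s-s')\rangle^2 .
$$
Since $v$ is an integer combination of the $s-s'$, the right-hand side is at
least $2c\langle\theta\cdot v\rangle^2$ for some $c>0$. Hence
$|\hat p(\theta)|\le\exp(-c\langle\theta\cdot v\rangle^2)$, and we can write
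$$
P=XP_1,
$$
where $X$ is the multiplier $\exp(-c\langle\theta\cdot v\rangle^2)$ and $P_1$ is
a multiplier of norm at most $1$.

The symbol of $X$ is a continuous periodic function of $\theta\cdot v$. So $X$
is a norm limit of Laurent polynomials in $\tau_v$, and therefore commutes with
$\one_{\Omega'}$. It also commutes with $P_1$. This gives
$$
(\one_{\Omega'}P)^T=X^T(\one_{\Omega'}P_1)^T .
$$
By~\eqref{eq:remainder}, the norm to be estimated is at most
$$
\|\cE_{v,h,z}X^T\|\le\sup_{\psi\in\R}|\psi h|^re^{-cT\psi^2}
=\Big(\frac{rh^2}{2ecT}\Big)^{r/2}=(2ecA)^{-r/2}.
$$
Any $A\ge16^d/c$ is suitable.
\end{proof}

We now return to $\Omega$. Let $C_i$ be the set of all numbers $a_i-\frac12$ and
$a_i'+\frac12$ coming from the boxes that describe $\Omega$ and $f$. We call
them the \emph{cuts} of index $i$. Let $\delta_i(y)$ be the distance from
$\ell_i(y)$ to $C_i$, and let
$$
I(v)=\{i:\ \ell_i(v)\ne0\}.
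$$
In the next lemma, $y$ may be arbitrarily close to the cuts whose index is not
in $I(v)$.

\begin{Lemma}\label{lem:smooth}
For each non-zero $v\in\Lambda\cap q\Z^d$ there is a constant $B$ with the
following property. Assume that $r$ exceeds the degrees of the polynomials in
$f$, and that $y\in\Z^d$ satisfies $\delta_i(y)\ge Brh$ for all $i\in I(v)$.
Then, for all $t\ge0$ and $0\le z<h$,
$$
|\cE_{v,h,z}\,g_t(y)|\le 2\cdot2^{-2dr}\,\|f\| .
$$
\end{Lemma}

\begin{proof}
Write $\cE=\cE_{v,h,z}$ and $I=I(v)$. Take $A$ from Lemma~\ref{lem:factor} and
put $T=\min(t,Arh^2)$. For every integer $k$,
\begin{equation}\label{eq:back}
g_t(y+kv)=\EE\Big[g_{t-T}(y+kv-S_T)\prod_{j=0}^{T-1}\one_\Omega(y+kv-S_j)\Big].
\end{equation}
Let $\cG$ be the event that $|\ell_i(S_j)|<Brh/2$ for all $i\in I$ and $j\le T$.
If $R$ bounds the $|\ell_i(s)|$, Hoeffding's inequality gives
\begin{equation}\label{eq:bad}
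\PP(\cG^c)\le 2m\exp\Big(-\frac{B^2r}{8AR^2}\Big)\le2^{-(2d+1)r}
\end{equation}
for $B$ large enough. We also require $B\ge2\max_i|\ell_i(v)|$. Then, on $\cG$,
the points $y+kv-S_j$ with $0\le k\le rh$ and $j\le T$ all belong to
$$
\Sigma=\{x:\ \hbox{for each $i\in I$, no cut of index $i$ lies between
$\ell_i(x)$ and $\ell_i(y)$}\}.
$$
By~\eqref{eq:lebesgue}, the absolute values of the coefficients of $\cE$ sum to
at most $2^r$.

Assume first that $T=t$, so that $g_{t-T}=f$. For $i\notin I$, the value
$\ell_i(y+kv-S_j)$ does not depend on $k$. Hence on $\cG$, for each $j$, the
points $y+kv-S_j$ with $0\le k\le rh$ belong to the same input boxes. They are
also congruent modulo $q$. The random variable in~\eqref{eq:back} is thus, on
$\cG$, a polynomial in $k$ of degree less than $r$, and $\cE$ annihilates it.
The event $\cG^c$ contributes at most $2^r\|f\|\,\PP(\cG^c)\le2^{-2dr}\|f\|$.

Assume now that $T=Arh^2$. Among the boxes of $\Omega$, keep those whose
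constraints of index in $I$ are satisfied by $y$, and erase these constraints.
Let $\Omega'$ be the union of the resulting sets. Then $\Omega'+v=\Omega'$ and
$\Omega'\cap\Sigma=\Omega\cap\Sigma$. Replacing $\Omega$ by $\Omega'$ in the
product in~\eqref{eq:back} makes no difference on $\cG$. As
$\|g_{t-T}\|\le\|f\|$, we obtain
$$
|\cE g_t(y)|\le\big\|\cE(\one_{\Omega'}P)^Tg_{t-T}\big\|+2^r\|f\|\,\PP(\cG^c).
$$
Lemma~\ref{lem:factor} and~\eqref{eq:bad} complete the proof.
\end{proof}

\subsection{A mesh that serves for all times}

For each choice of $d$ independent forms among the $\ell_i$, consider the dual
basis. This produces finitely many rational vectors $e$. Fix a positive integer
$\kappa$ such that all the vectors $v=\kappa e$ lie in $\Lambda\cap q\Z^d$. Fix
an integer $B$ for which Lemma~\ref{lem:smooth} holds for all these $v$, and
such that
\begin{equation}\label{eq:B}
B\ge d\,\max_{i,v}|\ell_i(v)| .
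\end{equation}
Let $U$ be the box defined by $\min C_i<\ell_i(y)<\max C_i$ for all $i$. It
contains the supports of all the $g_t$. Put $L=2+\max_i(\max C_i-\min C_i)$.

For each $i$ we partition the integers between $\min C_i$ and $\max C_i$ into
intervals. Split the gap between two consecutive cuts at its middle, and scan
each half starting from its cut. If the first uncovered integer is at distance
$\delta$ from this cut, the next interval consists of
$\max(1,\lfloor\delta/(2Br)\rfloor)$ integers, or fewer if the half is
exhausted. No interval straddles a cut, and
\begin{equation}\label{eq:graded}
\hbox{an interval with $h\ge2$ elements is at distance at least $2Brh$ from
$C_i$.}
\end{equation}
Each complete interval multiplies $\delta$ by at least $1+1/(4Br)$. So there are
$O(|C_i|\,r\log L)$ intervals of index $i$.

A \emph{cell} is a non-empty set of the form
$$
\{y\in c+\kappa\Z^d:\ \ell_i(y)\in J_i\ \hbox{ for }1\le i\le m\},
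$$
where $J_i$ is an interval of index $i$. The cells partition $U$, and
$\one_\Omega$ is constant on each of them. Let $\cP$ be the space of functions
that vanish outside $U$ and agree on each cell with a polynomial of degree at
most $dr$. Its dimension is bounded by a polynomial in $r$ and the size of the
input. Let $\Pi$ be the orthogonal projection onto $\cP$.

\begin{Proposition}\label{prop:mesh}
If $r\ge2$ exceeds the degrees of the polynomials in $f$, then for all $t\ge0$,
$$
\|g_t-\Pi g_t\|\le\eta:=2^{-r}\,|U|^{1/2}\,\|f\| .
$$
\end{Proposition}

\begin{proof}
It is enough to approximate $g_t$ on each cell, with a pointwise error at most
$2^{-r}\|f\|$, by a polynomial of degree at most $dr$. Fix a cell. Let
$h_i=|J_i|$, and number the forms so that $h_1\le\dots\le h_m$.

Call $k$ a \emph{pivot} if $\ell_k$ is not in the span of
$\ell_1,\dots,\ell_{k-1}$. There are $d$ pivots. Let $(e_k)$ be the basis dual
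to the pivot forms, and let $v_k=\kappa e_k$. Each $\ell_i$ is a combination of
pivot forms of index at most $i$, so that
\begin{equation}\label{eq:triangular}
\ell_i(v_k)=0\quad\hbox{for } i<k .
\end{equation}
For $y$ in the cell and $k$ a pivot, put
$z_k(y)=\lfloor(\ell_k(y)-\min J_k)/\kappa\rfloor$. Then $0\le z_k(y)<h_k$.
Moreover $z_k$ agrees with an affine function on the cell, because $\ell_k$ is
constant modulo $\kappa$ there. Choose a point $y'$ of the cell and put
$y^0=y'-\sum_kz_k(y')v_k$. Every point of the cell then satisfies
$$
y=y^0+\sum_kz_k(y)\,v_k .
$$
If $h_k=1$ then $z_k=0$. From now on, $k$ and $j$ only range over the pivots
with $h_k,h_j\ge2$.

Consider a point $x=y^0+\sum_jn_jv_j$, with integers $0\le n_j\le rh_j$. We
claim that Lemma~\ref{lem:smooth} applies at $x$, for each $k$, with $v=v_k$ and
$h=h_k$. Indeed, let $i\in I(v_k)$. By~\eqref{eq:triangular} we have $i\ge k$,
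so $h_i\ge h_k\ge2$, and $\delta_i(y')\ge2Brh_i$ by~\eqref{eq:graded}. On the
other hand, \eqref{eq:triangular} and~\eqref{eq:B} give
$$
|\ell_i(x)-\ell_i(y')|\le\sum_{j\le i}rh_j\,|\ell_i(v_j)|\le Brh_i .
$$
Thus $\delta_i(x)\ge Brh_i\ge Brh_k$, as claimed.

Write $z_k=z_k(y)$, $\cI_k=\cI_{v_k,h_k,z_k}$ and $\cE_k=\cE_{v_k,h_k,z_k}$. The
quantity $\big(\prod_k\cI_k\big)g_t(y^0)$ is a polynomial in $y$ of degree at
most $d(r-1)$. To compare it with
$g_t(y)=\big(\prod_k\tau_{v_k}^{z_k}\big)g_t(y^0)$, we use
$$
\prod_k\tau_{v_k}^{z_k}-\prod_k\cI_k
=\sum_k\Big(\prod_{j<k}\cI_j\Big)\Big(\prod_{j>k}\tau_{v_j}^{z_j}\Big)\cE_k .
$$
Applied to $g_t$ at $y^0$, the $k$th term is a combination of values
$\cE_kg_t(x)$ at points $x$ covered by the claim. By~\eqref{eq:lebesgue}, its
coefficients have total absolute value at most $2^{(d-1)r}$. The error is
therefore at most
$$
d\,2^{(d-1)r}\cdot2\cdot2^{-2dr}\|f\|\le2^{-r}\|f\| . \qedhere
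$$
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $M$ be the restriction of $\Pi K$ to $\cP$. It has norm at most $1$. The
errors $\varepsilon_t=g_t-M^t\Pi f$ satisfy
$$
\varepsilon_0=f-\Pi f,\qquad
\varepsilon_t=(g_t-\Pi g_t)+\Pi K\varepsilon_{t-1}.
$$
Hence Proposition~\ref{prop:mesh} gives
\begin{equation}\label{eq:galerkin}
\|g_t-M^t\Pi f\|\le(t+1)\eta .
\end{equation}
The numbers $\log|U|$ and $\log(1+\|f\|)$ are polynomial in the size of the
input. We can thus choose $r$, of polynomial magnitude, so that
$(n+1)\eta\le2^{-b-1}$. It remains to compute $M^n\Pi f$.

The space $\cP$ is spanned by the monomials of degree at most $dr$ restricted to
the cells. The scalar product of such a function with another one, with a
translate of another one, or with $f$, is computed exactly by the summation
algorithm. Gram--Schmidt orthogonalization over the rationals, in which zero
vectors are discarded, gives in polynomial time an orthogonal basis $(u_a)$ of
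$\cP$. We then have $\Pi f$ exactly. The entries of $M$ in the normalized basis
are
$$
\frac1{\|u_a\|\,\|u_{a'}\|}\sum_sp_s\sum_y\one_\Omega(y)\,u_a(y)\,u_{a'}(y-s).
$$
The inner sums and the squared norms are known rationals, and the $p_s$ are fixed
algebraic numbers. So these entries can be computed in polynomial time to any
polynomial number of bits.

We obtain $M^n$ by binary powering, with $O(\log n)$ matrix products. If two
matrices of norm at most $1$ are known with error $\epsilon\le1$ in operator
norm, their product is known with error $3\epsilon$, and with error $4\epsilon$
after rounding. Hence $b+O(\log n+\log\dim\cP)$ bits of working precision are
enough. Finally we expand the result on the $u_a$ and round its coefficients.
This yields a piecewise polynomial of modulus $\kappa$, and proves the first
statement.

For the second one, note that $\ell_1(S_t)$ is a centred walk with bounded
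steps and positive variance. By optional stopping, it leaves any interval of
length $L$ in expected time $O(L^2)$. So there is an integer $t_0=O(L^2)$ such
that $\|K^tf\|_1\le2^{-\lfloor t/t_0\rfloor}\|f\|_1$. We may therefore restrict
the series to $t<2^j$, with $j$ of polynomial magnitude.
By~\eqref{eq:galerkin}, the truncated series is within $4^j\eta$ of
$$
\sum_{t<2^j}M^t\,\Pi f=\prod_{i<j}\big(1+M^{2^i}\big)\,\Pi f .
$$
We increase $r$ and the working precision by $O(j)$, and conclude as
before.\qed

\section{Probability: the ruin of several gamblers}\label{sec:ruin}

Consider $k$ players with positive integer fortunes, of total $N$. At each round
an ordered pair of distinct surviving players is chosen uniformly, and the first
gives one unit to the second. A player whose fortune reaches $0$ is eliminated.
The game stops when only one player is left.

\begin{Theorem}[Elimination orders]\label{thm:ruin}
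Fix $k\ge2$. Given the initial fortunes, the probability of each elimination
order can be computed with error at most $2^{-b}$ in time polynomial in
$b+\log N$. So can the expected time of the first elimination.
\end{Theorem}

\begin{proof}
While $j\ge2$ players survive, their fortunes perform a centred walk on
$\{y\in\Z^j:\sum y_i=N\}$. We identify this set with $\Z^{j-1}$, and use the
forms $y_1,\dots,y_{j-1}$ and $y_1+\dots+y_{j-1}$. A box is then described by
bounds on the $j$ fortunes. In particular $\Omega=\{1\le y_i\le N\hbox{ for
all }i\}$ is a box.

Let $f$ be a measure on $\Omega$, describing the fortunes at the beginning of
this phase. When the walk leaves $\Omega$, exactly one fortune is $0$. The part
of the exit measure that corresponds to the elimination of player $i$ is the
restriction of
$$
P\sum_{t\ge0}K^tf
$$
to the set where $y_i=0$ and all other fortunes are positive. The linear map
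that sends $f$ to this restriction has norm at most $1$ in $\ell^1$.

If $f$ is a piecewise polynomial, we approximate $\sum_tK^tf$ by
Theorem~\ref{thm:main} with precision $b'$, multiply by $\one_\Omega$, apply
$P$, and restrict. The result is a piecewise polynomial in the $j-1$ remaining
fortunes. Its $\ell^1$ error is at most $N^k2^{-b'}$.

Start from a point mass and do this $k-1$ times, following the prescribed order.
As $k$ is fixed, the moduli remain constant and the sizes remain polynomial. The
errors add up, so $b'=b+O(\log N)$ is sufficient. The final mass is the required
probability. The expected time of the first elimination is the total mass of
$\sum_tK^tf$ in the first phase.
\end{proof}

\section{Enumeration: walks in an orthant}\label{sec:count}

Let $\cS$ now be \emph{any} finite family of vectors of $\Z^D$. Repetitions are
allowed, and play the role of integer weights. In this section a \emph{walk} is
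a word on $\cS$ whose partial sums all lie in $\N^D$. Fix
$\cJ\subset\{1,\dots,D\}$. A walk is \emph{admissible} if its endpoint $y$
satisfies $y_i=0$ for all $i\in\cJ$. Let $a(n)$ be the number of admissible
walks of length $n$. When $\cJ$ is empty we count all walks, and when $\cJ$ is
full we count \emph{excursions}.

\begin{Theorem}[The number of walks]\label{thm:count}
Fix $\cS$ and $\cJ$. In time polynomial in $b+\log n$, one can decide whether
$a(n)=0$ and, if it is not, compute integers $x$ and $k$ such that
$$
|a(n)-x\,2^k|\le2^{-b}a(n).
$$
\end{Theorem}

The theorem also applies to any convex cone $\{\ell_1\ge0,\dots,\ell_D\ge0\}$
defined by integer linear forms: replace each step $s$ by
$(\ell_1(s),\dots,\ell_D(s))$.

There are two things to do. Theorem~\ref{thm:main} requires a centred walk, so
we shall change the measure. It only gives an absolute error, so we shall also
need a lower bound on the quantity that we compute.

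\subsection{A change of measure}

We delete the steps that occur in no admissible walk. If none is left, then
$a(n)=0$ for $n\ge1$, and we exclude this case. We delete the coordinates that
vanish on all remaining steps. Finally, we add to $\cJ$ the coordinates that
vanish at the end of every admissible walk. These operations do not change
$a(n)$.

Inserting an admissible walk anywhere in an admissible walk gives an admissible
walk. It follows that there is an admissible walk $uv$ such that
\begin{itemize}
\item the word $u$ contains every step, and ends at a point $w$ with $w_i\ge1$
for all $i$;
\item the walk $uv$ ends at a point $e$ with $e_i\ge1$ for all $i\notin\cJ$.
\end{itemize}
Indeed, coordinate $i$ is changed by some step of some admissible walk, and is
positive just before or just after this step. So there is an admissible walk
$u_iv_i$ in which $u_i$ ends with a positive $i$th coordinate. By concatenation,
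there is also an admissible walk $u_0$ that contains every step and ends with
positive coordinates outside $\cJ$. Take $u=u_0u_1\cdots u_D$ and
$v=v_D\cdots v_1$. By insertion again, $u^\nu v^\nu$ is admissible for every
$\nu$.

Following~\cite{GR}, we minimize $\sum_s\exp(\theta\cdot s)$ over the cone
$\Theta=\{\theta:\theta_i\ge0\hbox{ for }i\notin\cJ\}$. Let us check that the
minimum is attained. The image of $\Theta$ by
$\theta\mapsto(\theta\cdot s)_{s\in\cS}$ is a closed polyhedral cone. On a
sublevel set, each $\theta\cdot s$ is bounded from above. Moreover
$\sum_sn_s\,\theta\cdot s=\theta\cdot e\ge0$, where $n_s\ge1$ is the number of
occurrences of $s$ in $uv$. Thus each $\theta\cdot s$ is also bounded from
below, and the sublevel sets have compact images.

Let $\rho$ be the minimum. In the variables $\exp(\theta_i)$, the minimizers
form a non-empty semialgebraic set defined over $\mathbb Q$. We can thus fix a
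minimizer $\theta$ for which all $\exp(\theta_i)$ are algebraic. Put
$$
p_s=\exp(\theta\cdot s)/\rho,\qquad \mu=\sum_sp_s\,s .
$$
The first order conditions at the minimum read
\begin{equation}\label{eq:kkt}
\mu_i=0\ \hbox{ for } i\in\cJ,\qquad
\mu_i\ge0\ \hbox{ and }\ \mu_i\theta_i=0\ \hbox{ for } i\notin\cJ .
\end{equation}
Let $\alpha_i=0$ for $i\in\cJ$, and $\alpha_i=\exp(-\theta_i)$ otherwise. For
$y\in\N^D$ put $F(y)=\prod_i\alpha_i^{y_i}\in[0,1]$, with $0^0=1$.
By~\eqref{eq:kkt}, $F$ does not depend on the coordinates for which $\mu_i>0$.

Let $(S_t)$ be the random walk with step distribution $p$. A word of length $n$
ending at $y$ has probability $\rho^{-n}\exp(\theta\cdot y)$. Therefore
\begin{equation}\label{eq:tilt}
a(n)=\rho^nH(n),\qquad\hbox{where}\quad
H(n)=\EE\big[F(S_n);\ S_1,\dots,S_n\in\N^D\big].
\end{equation}

\subsection{A lower bound}

The following bound is far from sharp. It is sufficient here, and holds without
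any non-degeneracy assumption.

\begin{Lemma}\label{lem:lower}
There is a constant $C$ such that $H(n)\ge\exp(-C\log^2n)$ for all $n\ge2$ with
$a(n)>0$.
\end{Lemma}

\begin{proof}
We may assume that $n$ is large. The \emph{content} of a word is the vector of
$\N^{\cS}$ that counts the occurrences of each step. For $N\in\R^{\cS}$, call
$\sum_sN_s$ the \emph{total} of $N$, and put $\sigma(N)=\sum_sN_s\,s$. Let $c$
be the content of $u$. Let $R\ge1$ bound the absolute values of the coordinates
of the steps, and let $\lambda$ be an integer such that $\lambda p_s\ge|u|$ for
all $s$. Put
$$
\nu=\lceil256R^2\lambda\log n\rceil,\qquad n'=n-2\nu|uv| .
$$
We consider words $(uv)^\nu u^\nu\,\omega\,v^\nu$ in which $\omega$ has length
$n'$ and a prescribed content $N$.

To choose $N$, consider the linear system
$$
\sum_sN_s=n',\qquad \sigma(N)_i=0\quad\hbox{for } i\in\cJ .
$$
It has an integer solution, namely the content of an admissible walk of length
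$n$ minus $2\nu$ times the content of $uv$. It has the real solution $n'p$. The
integer solutions of the homogeneous system form a fixed lattice, which spans
the space of its real solutions. Hence there is an integer solution
$N=n'p+O(1)$.

The factor $\omega$ starts at $\nu(e+w)$. Its displacement is
$\sigma(N)=n'\mu+O(1)$, and vanishes on $\cJ$. So it ends at a point that is at
least $\nu w$ in every coordinate, with equality on $\cJ$. As $u^\nu v^\nu$ is
admissible, the whole word is admissible as soon as the factor $\omega$ stays in
the orthant. Its endpoint $2\nu e+\sigma(N)$ is $O(\nu)$ in the coordinates
where $\mu_i=0$. Thus the value of $F$ there, times the probability of the two
prescribed ends of the word, is at least $n^{-O(1)}$.

We now force $\omega$ to move away from the boundary and come back, through
$O(\log n)$ checkpoints. For $t\in\N$, let $[t]\in\N^{\cS}$ have total $t$ and
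differ from $tp$ by less than $1$ in each entry. Let $k^*$ be the largest
integer such that $4^{k^*}\lambda\nu\le n/4$. For $0\le k\le k^*$, put
$$
N_k^+=[(4^k-1)\lambda\nu]+(2^k-1)\nu c,\qquad
N_k^-=N-[(4^k-1)\lambda\nu]+(2^k-1)\nu c .
$$
We require that $\omega$ have successive prefixes with contents
$$
0=N_0^+,\ N_1^+,\ \dots,\ N_{k^*}^+,\ N_{k^*}^-,\ \dots,\ N_1^-,\ N_0^-=N .
$$
The position reached at the checkpoint $N_k^\pm$ has the form
$\nu e+2^k\nu w+t\mu+O(1)$ with $t\ge0$. All its coordinates are thus at least
$2^k\nu/2$.

The checkpoints cut $\omega$ into segments. Call \emph{level} of a segment the
smaller index $k$ of its two checkpoints. The segments of level $k<k^*$ have
contents
$$
3\cdot4^k\lambda\nu\,p\pm2^k\nu c+O(1),
$$
and the segment of level $k^*$ has content
$(n'-2(4^{k^*}-1)\lambda\nu)\,p+O(1)$. By the choice of $\lambda$ and $k^*$, the
content $Z$ of a segment of level $k$ has non-negative entries, and its total
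$\Delta$ satisfies
$$
4^k\lambda\nu\le\Delta\le16\cdot4^k\lambda\nu,\qquad Z=\Delta p+O(2^k\nu).
$$
We use the standard lower bound on multinomial
probabilities~\cite[Theorem 11.1.4]{CT}, and then $\log x\le x-1$. The
probability that $\Delta$ steps have content $Z$ is at least
$$
(\Delta+1)^{-|\cS|}\exp\Big(-\sum_sZ_s\log\frac{Z_s}{\Delta p_s}\Big)
\ge(\Delta+1)^{-|\cS|}\exp\Big(-\sum_s\frac{(Z_s-\Delta p_s)^2}{\Delta p_s}\Big)
\ge n^{-O(1)}.
$$
Given this content, the steps come in uniform random order. At each time the
mean position lies on the line segment between the two checkpoints, so its
coordinates are at least $2^k\nu/2$. By Hoeffding's inequality without
replacement, the conditional probability of leaving the orthant is at most
$$
Dn\exp\Big(-\frac{(2^k\nu/2)^2}{2\Delta R^2}\Big)
\le Dn\exp\Big(-\frac{\nu}{128R^2\lambda}\Big)\le\frac Dn\le\frac12 .
$$
Each of the $2k^*+1=O(\log n)$ independent segments thus succeeds with
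probability at least $n^{-O(1)}$. The lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:count}}

The set of $n$ such that $a(n)>0$ is closed under addition. It thus consists of
the multiples of a fixed integer, with finitely many exceptions, and can be
tested with a finite table. Assume that $a(n)>0$. The power $\rho^n$ is computed
in floating point by binary powering. By~\eqref{eq:tilt} and
Lemma~\ref{lem:lower}, it is enough to compute $H(n)$ with an absolute error
$O(2^{-b'})$, where $b'=b+O(\log^2n)$.

We first dispose of the coordinates with positive drift. If $\mu_i>0$, the
probability that the $i$th coordinate of $S_t$ is negative decays exponentially
in $t$. Hence, for a suitable $T=\min(n,O(b'))$, ignoring these coordinates
after time $T$ changes $H(n)$ by at most $2^{-b'}$. We compute the distribution
at time $T$ of the walk killed outside $\N^D$ by the step by step recurrence. We
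project it onto the coordinates in $I_0=\{i:\mu_i=0\}$, and round it to a
rational measure $f$ with an $\ell^1$ error at most $2^{-b'}$. This measure has
polynomially many atoms. If $I_0$ is empty, its total mass is the answer.

Otherwise, identify the lattice generated by the projected steps with $\Z^d$. It
contains the support of $f$. The projected walk is centred and its steps span
$\R^d$. The coordinates $y_i$, $i\in I_0$, are non-zero integer forms that span
the dual. We can thus apply Theorem~\ref{thm:main} to the box
$$
\Omega=\{0\le y_i\le Rn\ \hbox{ for } i\in I_0\},
$$
whose upper bounds are never violated in $n$ steps. The number we need is
$$
\sum_{y\in\Omega}F(y)\,K^{n-T}f(y).
$$
On $\Omega$, the function $F$ is within $2^{-b'}$ of a piecewise constant
function with polynomially many pieces. Indeed, it only depends on the
coordinates with $\alpha_i<1$, and is smaller than $2^{-b'}$ unless all of them
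are $O(b')$. We use this approximation, compute $K^{n-T}f$ with precision
$b'+O(\log n)$, and sum the product over $\Omega$.\qed

\section{Enumeration and probability: local access to an excursion}
\label{sec:access}

We now take $\cJ=\{1,\dots,D\}$. Assume that $a(n)>0$, and let
$(X_0,\dots,X_n)$ be the positions of a uniform excursion of length $n$. A
\emph{query} is a time $t\in\{0,\dots,n\}$. It may depend on the earlier
answers. The algorithm has access to fair random bits, and keeps its memory
between queries.

\begin{Theorem}[Local access]\label{thm:access}
Fix $\cS$. There is an algorithm whose answers to any sequence of queries
$t_1,t_2,\dots$ have exactly the joint law of $X_{t_1},X_{t_2},\dots$. It needs
no preprocessing, and each query takes expected time polynomial in $\log n$.
\end{Theorem}

\begin{proof}
Here $\mu=0$ by~\eqref{eq:kkt}. By~\eqref{eq:tilt}, $(X_t)$ is the walk $(S_t)$
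conditioned on being an excursion, an event of probability $H(n)$. As above, we
work in the lattice generated by the steps, with $\Omega=\{0\le y_i\le Rn\}$.
(If this lattice is trivial there is nothing to do.) For $x,y\in\Omega$, let
$G_t(x,y)$ be the probability of going from $x$ to $y$ in $t$ steps inside
$\Omega$. Theorem~\ref{thm:main} approximates $G_t(x,\cdot)$. Applied to the
opposite steps, it approximates $G_t(\cdot,y)$.

We store the known pairs (time, position) in a balanced search tree, starting
with $(0,0)$ and $(n,0)$. Given a new query $t$, let $t^-<t<t^+$ be the closest
known times, with positions $x$ and $z$. By the Markov property, the conditional
law of $X_t$ is proportional to
$$
W(y)=G_{t-t^-}(x,y)\,G_{t^+-t}(y,z).
$$
For a box $Q\subset\Omega$, the sum $W(Q)=\sum_{y\in Q}W(y)\le1$ can be computed
with error $2^{-b}$ in time polynomial in $b+\log n$. We start from $Q=\Omega$.
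We halve the range of one coordinate, choose each half $Q'$ with probability
$W(Q')/W(Q)$, and repeat. After $O(\log n)$ choices a single point is left, and
it has the required law.

Each choice is made exactly, by the usual lazy comparison~\cite{KY,DZ}. At round
$j$ we know $j$ bits of a uniform variable on $[0,1]$, and we compute the ratio
$W(Q')/W(Q)$ with error $2^{-j}$. We stop when these data decide which of the
two numbers is larger. Round $j$ is reached with probability $O(2^{-j})$. Its
cost is polynomial in $j+\log n+\log(1/W(Q))$, since the order of magnitude of
$W(Q)>0$ is found by increasing the precision. Given the past, the expected cost
of a choice is therefore polynomial in $\log n+\log(1/W(Q))$.

It remains to bound the moments of $\log(1/W(Q))$. As all conditional laws are
exact, we may regard the answers as read from an excursion $(X_t)$ drawn in
advance. Every box visited for the query $t$ contains $X_t$, so that
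$$
W(Q)\ge Y:=\min_{t^-<t<t^+}
G_{t-t^-}(X_{t^-},X_t)\,G_{t^+-t}(X_t,X_{t^+}).
$$
For fixed times, the probability that $(X_{t^-},X_t,X_{t^+})=(x,y,z)$ is at most
$G_{t-t^-}(x,y)G_{t^+-t}(y,z)/H(n)$. Summing over times and positions, and using
Lemma~\ref{lem:lower}, we obtain
$$
\PP(Y\le\epsilon)\le\frac{(n+1)^3|\Omega|^3\,\epsilon}{H(n)}
\le\epsilon\,\exp\big(O(\log^2n)\big).
$$
Every fixed moment of $\log(1/Y)$ is thus polynomial in $\log n$.
\end{proof}

\noindent{\bf Remark.} These are complexity results. The degrees of the
polynomials grow with the dimension and the number of facet directions, and we
make no claim about practical efficiency. Two restrictions are also used in an
essential way. The walk of Theorem~\ref{thm:main} is centred: in
Section~\ref{sec:count} we could remove the drift because the region is an
orthant. And the error in that theorem is absolute: a relative error requires a
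lower bound such as Lemma~\ref{lem:lower}, which we have proved for walks that
start at the origin and end on a given face, not for arbitrary endpoints.

\end{document}
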